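\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{OBS}[THM]{Observation}
\newtheorem*{THMmain}{Theorem \ref{main}}
\newcommand{\mZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title{Edge weights and spanning trees in $K_4$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an integer $f(v)$ for each vertex $v$ of a graph $G$, a spanning
\emph{$f$-tree} is a spanning tree in which the degree of each $v$ does not
exceed $f(v)$. Ellingham, Shan, Ye and Zha proved that a connected
$K_4$-minor-free graph has such a tree provided that deleting any nonempty
vertex set $S$ leaves at most $\sum_{v\in S}(f(v)-1)$ components. Moreover,
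the bound at one prescribed vertex can be lowered by $1$. We give a short,
self-contained proof of their full result. Once weights on edges are added to
the hypothesis, it survives the removal of a vertex of degree at most $2$, and
a single induction suffices.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple, but digraphs may have several arcs,
in either direction, between two vertices. We write $d_G(v)$ and $N(v)$ for the
degree and the neighborhood of a vertex $v$ of $G$, and $c(G)$ for the number
of components of $G$, which is $0$ if $G$ has no vertices. For
$f:V(G)\to\mZ$, a spanning tree $T$ is an \emph{$f$-tree} if $d_T(v)\le f(v)$
for every $v$; it is a \emph{$k$-tree} when $f$ is the constant $k$. A graph
is \emph{$K_4$-minor-free} if $K_4$ cannot be obtained from a subgraph of it by
contracting edges.

Following Chv\'atal \cite{Ch}, call $G$ \emph{$t$-tough} if
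$t\cdot c(G-S)\le|S|$ whenever $c(G-S)\ge2$. Win \cite{Win} showed that for
$k\ge3$ every $\frac1{k-2}$-tough graph has a spanning $k$-tree. Ellingham, Nam
and Voss \cite{ENV} extended his result to variable degree bounds $f\ge2$: a
connected graph has a spanning $f$-tree if
$c(G-S)\le\sum_{v\in S}(f(v)-2)+2$ for all $S\subseteq V(G)$. For
$K_4$-minor-free graphs the following is known.

\begin{THM}[Ellingham, Shan, Ye and Zha {\cite[Theorem 1.5]{ESYZ}}]\label{main}
Let $z$ be a vertex of a connected $K_4$-minor-free graph $G$, and let
$f:V(G)\to\mZ$ satisfy
\begin{equation}\label{CC}
 c(G-S)\;\le\;\sum_{v\in S}(f(v)-1)
 \quad\text{for every nonempty $S\subseteq V(G)$.}\tag{CC}
\end{equation}
Then some spanning $f$-tree $T$ of $G$ has $d_T(z)\le f(z)-1$.
\end{THM}

\noindent
In particular, for $k\ge 2$ toughness $\frac1{k-1}$ forces a spanning $k$-tree
in this class. Examples in \cite{ESYZ} show that the theorem becomes false if
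$1$ is added to the right side of (\ref{CC}), or if $G$ is only assumed to be
planar.

The proof in \cite{ESYZ}, which is the only earlier one we know, has four
stages. The first three concern graphs in which the vertices of certain
$2$-cuts form an independent set. For these graphs a component-counting
inequality is proved, the Max-Flow Min-Cut Theorem is used to assign weights to
the $2$-cuts, and the weights are turned into a tree. In the fourth stage a
further induction extends the result to all $K_4$-minor-free graphs.

Our purpose is to give a much simpler proof. We put weights on edges, include
them in both the hypothesis and the conclusion, and remove one vertex of degree
at most $2$ at a time. Neither flows nor any analysis of blocks and $2$-cuts is
needed, and no result is quoted without proof. Section \ref{weights} introduces
the weighted hypothesis, and Section \ref{proof} contains the induction.

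Several ingredients have earlier sources. The idea of attaching a weight to a
pair of vertices, to be shared out between the two, comes from
\cite[Theorem 2.6]{ESYZ}. Our weighted hypothesis has the form of the condition
of Frank and Gy\'arf\'as \cite{FG} for strongly connected orientations with
bounded degrees. Removing vertices of degree $2$ is the classical
series-parallel reduction; see Duffin \cite{Du}. What we contribute is the
weighted statement, Theorem \ref{weighted}, and the rule for updating the
weights that proves it.

\section{Weights and vertices of small degree}\label{weights}

Let $G$ be any graph, with weights $w:V(G)\to\mZ$ and $m:E(G)\to\mZ_{\ge0}$.
Set $m(uv)=0$ if $uv\notin E(G)$. For $S\subseteq V(G)$, let $w(S)$ be the
total weight of the vertices in $S$, and $m(S)$ the total weight of the edges
with both ends in $S$. We will work with the condition
\begin{equation}\label{WC}
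 c(G-S)+m(S)\;\le\;w(S)
 \quad\text{for every nonempty $S\subseteq V(G)$.}\tag{WC}
\end{equation}
For $w=f-1$ and $m=0$ this is (\ref{CC}). Informally, $w(v)$ is the number of
children that $v$ may have in a tree rooted at $z$, and $m(uv)$ counts the
previously removed pieces of the graph that must be attached to either $u$
or $v$.

If $x$ has degree $1$ or $2$, then \emph{suppressing} $x$ means deleting it
and, if it had two nonadjacent neighbors, joining them. Equivalently, we
contract an edge at $x$ and discard any resulting parallel edge. The next lemma
measures the room left in (\ref{WC}) after this operation.

\begin{LEM}\label{slack}
Suppose that $(G,w,m)$ satisfies \textnormal{(\ref{WC})}, and that $G'$ arises
from $G$ by suppressing a vertex $x$ of degree $1$ or $2$. For nonempty
$S\subseteq V(G')$ put $s(S)=w(S)-m(S)-c(G'-S)$. Then

\smallskip\noindent
\textnormal{(a)} $s(S)\ge0$, and $s(S)\ge1$ if $N(x)\subseteq S$;

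\smallskip\noindent
\textnormal{(b)} $s(S)\ge\bigl(\sum_{y\in N(x)\cap S}m(xy)\bigr)-w(x)$.
\end{LEM}

\begin{proof}
(a) If $x$ has a neighbor $y\notin S$, then contracting $xy$ in $G-S$ gives
$G'-S$, so $c(G-S)=c(G'-S)$. Otherwise $G-S$ consists of $G'-S$ and the
isolated vertex $x$, so $c(G-S)=c(G'-S)+1$. Now apply (\ref{WC}) to $S$.

(b) The graph $G-(S\cup\{x\})$ is a spanning subgraph of $G'-S$, and so has at
least $c(G'-S)$ components. Now apply (\ref{WC}) to $S\cup\{x\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We need a vertex other than $z$ to suppress. Its existence is a well-known form
of a theorem of Dirac \cite{Di}. For completeness we include a proof, which
uses the standard rotation of a longest path.

\begin{LEM}\label{small}
If $G$ is a connected $K_4$-minor-free graph with at least two vertices and
$z\in V(G)$, then some vertex $x\ne z$ has degree $1$ or $2$.
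\end{LEM}

\begin{proof}
Suppose that all vertices other than $z$ have degree at least $3$. If
$v_0v_1\dots v_n$ is a longest path starting at $v_0=z$, then it contains all
neighbors of $v_n$, so $v_nv_j\in E(G)$ for some $j\le n-2$. Choose the path
and $j$ to maximize $j$. The path $v_0\dots v_jv_nv_{n-1}\dots v_{j+1}$ is also
a longest path starting at $z$. By the choice of $j$, the last vertex of either
path has all its neighbors, except its predecessor on that path, in
$\{v_0,\dots,v_j\}$. Hence $v_n$ and $v_{j+1}$ each have a neighbor in
$\{v_0,\dots,v_{j-1}\}$. The four connected sets $\{v_0,\dots,v_{j-1}\}$,
$\{v_j\}$, $\{v_{j+1}\}$ and $\{v_{j+2},\dots,v_n\}$ are therefore pairwise
joined by edges, giving a $K_4$ minor.
\end{proof}

A \emph{digraph on $G$} is a digraph with vertex set $V(G)$ in which each arc
joins the two ends of an edge of $G$; we say that this edge \emph{carries} the
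arc. If every vertex of a digraph can be reached from $z$ by a directed path,
then the digraph contains an \emph{out-tree from $z$}, that is, a spanning tree
with all arcs directed away from $z$.

\begin{THM}\label{weighted}
Let $G$ be a connected $K_4$-minor-free graph, let $z\in V(G)$, and suppose
that $(G,w,m)$ satisfies \textnormal{(\ref{WC})}. Then there is a digraph $D$
on $G$ such that

\smallskip\noindent
\textnormal{(i)} each vertex $y$ has outdegree at most $w(y)$;

\smallskip\noindent
\textnormal{(ii)} each edge $e$ carries at least $m(e)$ arcs;

\smallskip\noindent
\textnormal{(iii)} each vertex can be reached from $z$ by a directed path.
\end{THM}

\begin{proof}
We use induction on $|V(G)|$. If $V(G)=\{z\}$, then $w(z)\ge0$ by (\ref{WC}),
and $D$ needs no arcs. Otherwise take $x\ne z$ as in Lemma \ref{small}, and
suppress it to obtain $G'$. Being a contraction of $G$, the graph $G'$ is
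connected and $K_4$-minor-free. Note that $w(x)\ge c(G-x)\ge1$. Let $s$ be as
in Lemma \ref{slack}. In each case below we define weights $w',m'$ on $G'$,
which agree with $w,m$ except where stated.

\smallskip\noindent
\textbf{Case 1:} $N(x)=\{u\}$.

Let $t=\max\{1,\,m(xu)-w(x)\}$ and $w'(u)=w(u)-t$. Lemma \ref{slack} gives
$s(S)\ge0$ for all nonempty $S\subseteq V(G')$, and $s(S)\ge t$ if $u\in S$.
Thus $(G',w',m')$ satisfies (\ref{WC}). To the digraph on $G'$ given by
induction add the vertex $x$, together with $t$ arcs from $u$ to $x$ and $w(x)$
arcs from $x$ to $u$. Then (i) is clear, (ii) holds because
$t+w(x)\ge m(xu)$, and (iii) holds because $t\ge1$.

\smallskip\noindent
\textbf{Case 2:} $N(x)=\{u,v\}$ with $u\ne v$.

Write $a=m(xu)$ and $b=m(xv)$, and let
\[
 p=\max\{0,\,a-w(x)\},\qquad q=\max\{0,\,b-w(x)\},\qquad
 t=\max\{1,\,a+b-w(x)\}.
\]
Since $a,b,w(x)\ge0$, the sum $p+q$ is either $0$ or at most $a+b-w(x)$, so
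$p+q\le t$. Define
\[
 w'(u)=w(u)-p,\qquad w'(v)=w(v)-q,\qquad m'(uv)=m(uv)+t-p-q\;\ge\;0.
\]
For a nonempty set $S\subseteq V(G')$, condition (\ref{WC}) for $(G',w',m')$
asks that $s(S)$ be at least $0$, $p$, $q$ or $t$, according as
$S\cap\{u,v\}$ is $\emptyset$, $\{u\}$, $\{v\}$ or $\{u,v\}$. These are exactly
the bounds in Lemma \ref{slack}. So induction gives a digraph $D'$ on $G'$
satisfying (i)--(iii) for $w'$ and $m'$. Fix an out-tree $R$ from $z$ in $D'$.
It has at most one arc between $u$ and $v$, so by symmetry we may assume that
it has no arc from $v$ to $u$.

We now add the vertex $x$ to $D'$ and construct $D$. Of the arcs between $u$
and $v$, leave exactly $m(uv)$ in place (so none if $uv\notin E(G)$).
\emph{Redirect} each of the others, of which there are at least $t-p-q$, by
keeping its tail and changing its head to $x$. Next add $p$ arcs from $u$ to
$x$ and $q$ arcs from $v$ to $x$. If there are now $i$ arcs from $u$ to $x$ and
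$j$ arcs from $v$ to $x$, then
\begin{equation}\label{ij}
 i\ge p\ge a-w(x),\qquad j\ge q\ge b-w(x),\qquad i+j\ge t\ge a+b-w(x).
\end{equation}
Hence $h=\max\{0,\,a-i\}$ is at most $w(x)$. Complete $D$ by adding $h$ arcs
from $x$ to $u$ and $w(x)-h$ arcs from $x$ to $v$. The result is a digraph
on $G$.

The outdegrees of $u$ and $v$ have grown by $p$ and $q$, that of $x$ is $w(x)$,
and the others are unchanged. This gives (i).

For (ii) only the edges at $x$ remain to be checked. The edge $xu$ carries
$i+h\ge a$ arcs. By (\ref{ij}), the number of arcs carried by $xv$ is
\[
 j+w(x)-h\;=\;\min\{\,j+w(x),\ i+j+w(x)-a\,\}\;\ge\;b .
\]

For (iii), observe that $D$ contains all of $R$ unless an arc of $R$ from $u$
to $v$ was redirected. In that event $i\ge p+1$, so $a-i\le w(x)-1$. As
$w(x)\ge1$, we get $h\le w(x)-1$. Thus $D$ contains a directed path
$u\to x\to v$, which replaces the lost arc. Either way, every vertex of $G'$
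can be reached from $z$ in $D$. So can $x$, since $i+j\ge t\ge1$.
\end{proof}

The main theorem follows by taking all edge weights to be zero.

\begin{THMmain}
If $z$ is a vertex of a connected $K_4$-minor-free graph $G$ and
$f:V(G)\to\mZ$ satisfies \textnormal{(\ref{CC})}, then some spanning $f$-tree
$T$ of $G$ has $d_T(z)\le f(z)-1$.
\end{THMmain}

\begin{proof}
Apply Theorem \ref{weighted} with $w=f-1$ and $m=0$, and take an out-tree from
$z$ in the resulting digraph. Each vertex $v$ has at most $f(v)-1$ arcs of this
out-tree leaving it. It has one entering arc if $v\ne z$, and none if $v=z$.
Forgetting the directions gives $T$.
\end{proof}

\section{Concluding remarks}

Viewing $f(v)-1$ as a bound on the number of children of $v$ also shows that
(\ref{CC}) is exactly the right hypothesis when the root is arbitrary.

\begin{OBS}
A connected $K_4$-minor-free graph $G$ and a function $f:V(G)\to\mZ$ satisfy
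\textnormal{(\ref{CC})} if and only if, for every $z\in V(G)$, there is a
spanning $f$-tree $T$ with $d_T(z)\le f(z)-1$.
\end{OBS}

\begin{proof}
One direction is Theorem \ref{main}. For the other, given a nonempty set $S$,
choose $z\in S$ and root the corresponding tree at $z$. Each component of $G-S$
contains a child of a vertex of $S$, and each $v\in S$ has at most $f(v)-1$
children.
\end{proof}

The proof of Theorem \ref{weighted} is constructive, and (\ref{CC}) need not be
tested in advance. The construction requires only that $w(x)\ge1$ when $x$ is
suppressed, and that $w(z)\ge0$ at the end. If one of these fails, then a single
vertex violates (\ref{WC}) in the current graph. By the proof of Lemma
\ref{slack}, whenever $S$ violates (\ref{WC}) just after $x$ is suppressed,
either $S$ or $S\cup\{x\}$ violated it just before. Retracing the steps, we
thus obtain either the desired tree or a set for which (\ref{CC}) fails.

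Finally, the $K_4$-minor-free graphs are those of treewidth at most $2$, and
\cite[Section 4]{ESYZ} asks whether the theorem of Ellingham, Nam and Voss can
be strengthened in a way that depends on treewidth. Our argument uses the
excluded minor only to supply vertices of degree at most $2$. For larger
treewidth one would have to remove vertices of higher degree, which suggests
putting weights on larger cliques. We do not know whether this approach can
answer their question.

\end{document}
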